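# Scaling limits of branching processes with immigration and of their trees from two generations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sequences of rescaled Galton–Watson processes with immigration, under no moment or criticality assumption. We prove that convergence in law at two times $s<t$, to distinct non-zero limits, forces functional convergence to a continuous-state branching process with immigration as soon as $t/s$ is an integer. For every other ratio we construct a counterexample. In the (sub)critical case we then turn to the family trees. We show that the known sufficient conditions for their left and right contour processes to converge are also necessary, and that these conditions can be read from two generations and one extinction probability.

*MSC 2020:* 60J80, 60F17, 39B12.

*Key words and phrases:* Galton–Watson process, immigration, continuous-state branching process, Lévy tree, contour process, invariance principle, iterative functional equation.

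## 1 Introduction

### 1.1 The discrete model.

Let $(\gamma_p;p\ge1)$ be a non-decreasing sequence of positive integers tending to infinity, and let $x\ge0$. For each $p$, let $\mu_p$ and $\nu_p$ be probability measures on $\mathbb N$, and let $g_p$ be the generating function of $\mu_p$. We denote by $Y^p$ the Galton–Watson process with offspring distribution $\mu_p$ and immigration distribution $\nu_p$, started at $[px]$.

When $\mu_p$ has mean at most $1$ and $\mu_p(1)<1$, we also consider the tree with immigration of Duquesne [5]. It has one infinite line of descent, the *spine*. Each spine vertex independently has $i$ further children on the left of the spine and $j$ on the right, with probability $\rho_p(i,j)$. These children are the roots of independent GW($\mu_p$)-trees, the *bushes*.

Let $\overleftarrow Z^p_k$ and $\overrightarrow Z^p_k$ count the vertices of height $k$ on the left and on the right of the spine. Their sum is a process $Y^p$ with $x=0$, where $\nu_p$ is the law of $i+j$. The *left contour process* $\overleftarrow C^p$ is the height of a particle that starts at the root and follows the left boundary of the tree at unit speed. The right contour process $\overrightarrow C^p$ is defined symmetrically.

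### 1.2 Background on the limiting objects.

A *branching mechanism* is a continuous function $\psi$ on $[0,\infty)$ such that $\psi(0)=0$ and $\psi''$ is completely monotone. Equivalently, $\mathbf E e^{-\lambda X_t}=e^{t\psi(\lambda)}$ for a Lévy process $X$ without negative jumps, possibly deterministic. An *immigration mechanism* $\varphi$ is the Laplace exponent of an unkilled subordinator $W$. Define $u_t(\lambda)$ by
$$\partial_tu_t(\lambda)=-\psi(u_t(\lambda)),\qquad u_0(\lambda)=\lambda .$$
We call $(\psi,\varphi)$ *conservative* if $\int_{0+}d\lambda/|\psi(\lambda)|=\infty$, which implies $u_t(0+)=0$. The CSBPI($\psi,\varphi$) of Kawazu and Watanabe [12] is then the Feller process $Y$ on $[0,\infty)$ which, started at $x$, satisfies
$$d_t(\lambda):=-\log\mathbf E e^{-\lambda Y_t}=xu_t(\lambda)+\int_0^t\varphi(u_r(\lambda))\,dr. \tag{1}$$
It is constant exactly when $x\psi=\varphi$; see (8) below. The usual hypothesis for convergence towards $Y$ is
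$$\frac1p\sum_{i\le p\gamma_p}(\xi_i-1)\xrightarrow{(d)}X_1,\qquad \frac1p\sum_{i\le\gamma_p}\eta_i\xrightarrow{(d)}W_1, \tag{2}$$
where the $\xi_i$ are i.i.d. with law $\mu_p$ and the $\eta_i$ are i.i.d. with law $\nu_p$.

For trees we work under the standing assumptions of [5]:

**(H)** The branching mechanism satisfies $\psi\ge0$ and $\int_1^\infty d\lambda/\psi(\lambda)<\infty$. Moreover $(U,V)$ is a bivariate subordinator with exponent
$$\Phi(\lambda,\lambda')=\kappa\lambda+\kappa'\lambda'+\int_{(0,\infty)^2}(1-e^{-\lambda y-\lambda'y'})R(dy\,dy'),$$
where either $\kappa\kappa'>0$ or $R$ has infinite mass.

We then put $\varphi(\lambda)=\Phi(\lambda,\lambda)$ and $v(t)=u_t(\infty)$. The function $v$ is finite, continuous and strictly decreasing on $(0,\infty)$. Let $H$ be the height process of $X$ (see [14, 6]), let $I$ be the running infimum of $X$, and let $(H',I')$ be a copy of $(H,I)$. Take these two pairs and $(U,V)$ independent. The left and right height processes of [5] are
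$$\overleftarrow H_s=H_s+U^{-1}_{-I_s},\qquad \overrightarrow H_s=H'_s+V^{-1}_{-I'_s}.$$
They are continuous, start at $0$ and tend to infinity.

### 1.3 Statements of the main results.

Theorem 1.4 of [5] deduces (2) and functional convergence from the convergence of $p^{-1}Y^p_{[\gamma_pt]}$ at *every* time $t$ to a stochastically continuous process. We show that two suitable times are enough, with no continuity assumption.

Call a set $T\subset(0,\infty)$ *dependent* if one of its elements is a sum of two or more elements of $T$, repetitions being allowed. Thus $\{s,t,s+t\}$ is dependent, and a pair $\{s<t\}$ is dependent if and only if $t/s$ is an integer.

**Theorem 1.1.** *Let $T$ be dependent, for instance $T=\{1,2\}$. For arbitrary $\mu_p$, $\nu_p$ and $x\ge 0$, the following are equivalent.*

*(i) For each $t\in T$, the law of $p^{-1}Y^p_{[\gamma_pt]}$ converges to a probability measure $m_t\ne\delta_0$ on $[0,\infty)$, and the $m_t$, $t\in T$, are not all equal.*

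*(ii) The convergences (2) hold for a conservative pair $(\psi,\varphi)$ with $x\psi\neq\varphi$.*

*(iii) The processes $(p^{-1}Y^p_{[\gamma_pt]};t\ge0)$ converge in law in $\mathbb D([0,\infty),\mathbb R)$ to a non-constant conservative CSBPI($\psi,\varphi$) started at $x$.*

*The pair $(\psi,\varphi)$ is the same in (ii) and (iii).*

For two times, the arithmetic condition cannot be weakened.

**Theorem 1.2.** *Let $T=\{s<t\}$, where $t/s$ is not an integer. There are subcritical $\mu_p$ and immigration laws $\nu_p$, with $\gamma_p=p$ and $x=0$, for which (i) holds while (ii) and (iii) fail.*

So the times $1$ and $2$ determine the whole limit, whereas the times $2$ and $3$ do not.

**Remark 1.1.** One time is not enough: from $x=0$, the pairs $(0,\lambda/t)$ and $(\lambda,\lambda/(1-e^{-t}))$ both give $Y_t=1$. The two side conditions in (i) are also needed, as the following examples with $x=0$ show.

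- If $\mu_p=\delta_0$ and $\nu_p=\delta_p$, then $m_t=\delta_1$ for all $t>0$.
- If $\mu_p=\delta_2$, $4^{\gamma_p}=o(p)$ and $\nu_p=\delta_{[p4^{-\gamma_p}]}$, then $m_1=\delta_0$ and $m_2=\delta_1$, and the rescaled population diverges after time $2$.

We do not know whether Theorem 1.2 has an analogue for $x>0$.

Our last result turns the limit theorem for trees of [5] into an equivalence. Let $g_p^{\circ k}$ be the $k$-th iterate of $g_p$ and set $v_p(\delta)=-p\log g_p^{\circ[\gamma_p\delta]}(0)$.

**Theorem 1.3.** *Assume (H). Suppose that each $\mu_p$ has mean at most $1$ and that $\mu_p(1)<1$. Let $T$ be dependent. The following are equivalent.*

*(a) The first convergence in (2) holds; $p^{-1}$ times a sum of $\gamma_p$ independent vectors of law $\rho_p$ converges in law to $(U_1,V_1)$; and*
$$\limsup_{p\to\infty}v_p(\delta)<\infty\quad\text{for every }\delta>0. \tag{3}$$

*(b) In law in $C([0,\infty),\mathbb R^2)$, for the locally uniform topology,*
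$$\big(\gamma_p^{-1}\overleftarrow C^p_{2p\gamma_ps},\,\gamma_p^{-1}\overrightarrow C^p_{2p\gamma_ps}\big)_{s\ge0}\longrightarrow(\overleftarrow H,\overrightarrow H).$$

*(c) For each $t\in T$, the vector $p^{-1}(\overleftarrow Z^p_{[\gamma_pt]},\overrightarrow Z^p_{[\gamma_pt]})$ converges to the law with Laplace exponent $\int_0^t\Phi(u_r(\lambda),u_r(\lambda'))dr$; and $v_p(\delta)\to v(\delta)$ for one $\delta>0$.*

The implication (a) ⇒ (b) is Theorem 1.5 of [5], whose dispatching law is given by $r_p(i+j+1,i+1)=\rho_p(i,j)$. We use it as stated there and prove the other implications.

Let us place these results in the literature. Without immigration, convergence at a single time is known to suffice, a fact which goes back to Lamperti [13] and Grimvall [10]. With immigration, sufficient conditions are given in [12, 15, 3], and (ii) ⇒ (iii) is contained in [5]. The only earlier converse we know of is the all-times theorem of [5].

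For forests, Duquesne and Le Gall [6] observed that (3) is necessary *once the random walks are assumed to converge*. Assertion (b) makes no such assumption. The recent papers [1, 7, 8] extend the direct invariance principles to inhomogeneous immigration, to snakes, and to Lévy forests without Grey's condition. We have not found Theorem 1.1, Theorem 1.2 or the converse in Theorem 1.3 in the literature.

Some of our tools are borrowed. The monotonicity of orbits and the identity (5) are used as in [5]. Treating the iteration of $g_p$ as an Euler scheme is standard [15, 2, 11]. Equation (9) is a relative of the polynomial-like iterative equations, where the role of characteristic roots is well known (see [4]). Section 3.2 starts from Schröder's classical linearisation.

Section 2 collects facts on discrete mechanisms. Section 3 asks which marginals determine a CSBPI, and contains the two main ideas: a maximum principle for the time change between two flows, and a log-periodic perturbation. The three theorems are proved in Section 4.

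## 2 Discrete mechanisms

Set
$$u^p_1(\lambda)=-p\log g_p(e^{-\lambda/p}),\qquad \psi_p(\lambda)=\gamma_p(\lambda-u^p_1(\lambda)),\qquad \varphi_p(\lambda)=-\gamma_p\log\mathbf E e^{-\lambda\eta_1/p}.$$
Then $e^{\psi_p}$ and $e^{-\varphi_p}$ are the Laplace transforms of the two sums in (2). Let $u^p_k$ be the $k$-th iterate of $u^p_1$. The functions $u^p_k$ and $\varphi_p$ are concave and non-decreasing, $\psi_p$ is convex, and all of them vanish at $0$. Since $u^p_1$ is non-decreasing, each orbit $k\mapsto u^p_k(\lambda)$ is monotone.

With $x_p=[px]/p$, the branching property gives
$$d^p_k(\lambda):=-\log\mathbf E e^{-\lambda Y^p_k/p}=x_pu^p_k(\lambda)+b^p_k(\lambda),\qquad b^p_k(\lambda)=\frac1{\gamma_p}\sum_{j<k}\varphi_p(u^p_j(\lambda)), \tag{4}$$
and therefore
$$d^p_{k+l}=d^p_k\circ u^p_l+b^p_l. \tag{5}$$
We also use the convex function
$$G_p(\lambda)=p\gamma_p\big(e^{\psi_p(\lambda)/(p\gamma_p)}-1\big)=p\gamma_p\,\mathbf E\big[e^{-\lambda(\xi_1-1)/p}-1\big].$$
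Differentiating twice shows that
$$\lambda\mapsto e^{-\lambda/p}G_p''(\lambda)\ \text{ is completely monotone.} \tag{6}$$

**Lemma 2.1.** *(a) Suppose that the $\psi_p$ are uniformly bounded on some interval $[0,c]$. Then, along a subsequence, they converge locally uniformly on $(0,\infty)$ to a function $\psi$ such that $\psi''$ is completely monotone, $\psi(0+)$ is finite, and $\psi(\lambda)\le C\lambda$ on $(0,c]$.*

*(b) Suppose that $\varphi_p(c)$ is bounded for some $c>0$. Then, along a subsequence, $\varphi_p$ converges locally uniformly on $(0,\infty)$ to a Bernstein function $\varphi$, possibly with $\varphi(0+)>0$.*

**Proof.** (a) The $G_p$ are uniformly bounded on $[0,c]$. By convexity, the $G_p'$ are uniformly bounded on compact subsets of $(0,c)$, and hence so are the integrals of $G''_p$ over these subsets. By the monotonicity in (6), $G_p''(\lambda)$ is bounded in $p$ for each $\lambda>0$.

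Helly's theorem and the continuity theorem for Laplace transforms give a subsequence along which $G_p''$ converges locally uniformly to a completely monotone function. We may assume that $G_p(c/2)$ and $G_p'(c/2)$ converge too. Then $G_p$ converges locally uniformly, and $\psi_p-G_p\to0$ because $p\gamma_p\to\infty$. The limit is convex and bounded on $(0,c]$, and it inherits the bound $\psi_p(\lambda)\le\lambda\psi_p(c)/c$.

(b) By concavity the $\varphi_p$ are locally bounded, so a subsequence converges. They differ by $o(1)$ from the Bernstein functions $\gamma_p(1-e^{-\varphi_p/\gamma_p})$. ∎

In the setting of (a), $\psi$ is locally Lipschitz on $(0,\infty)$, is at most $C\lambda$ near $0$, and is at least $-C(1+\lambda)$ everywhere. So $u_t(\lambda)$ stays in $(0,\infty)$ for all $t\geq0$ and $\lambda>0$. The recursion $u^p_{k+1}=u^p_k-\gamma_p^{-1}\psi_p(u^p_k)$ is an Euler scheme, and Gronwall's lemma yields
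$$u^p_{k_p}(\lambda)\to u_t(\lambda),\qquad b^p_{k_p}(\lambda)\to\int_0^t\varphi(u_r(\lambda))dr\qquad\text{whenever }k_p/\gamma_p\to t. \tag{7}$$
The second limit requires $\varphi_p\to\varphi$ as well.

The next lemma is known [10, 5]. We include the short proof.

**Lemma 2.2.** *Let $(\psi,\varphi)$ be conservative. Then (2) holds if and only if $\psi_p\to\psi$ and $\varphi_p\to\varphi$ pointwise on $(0,\infty)$. In that case the rescaled processes converge in $\mathbb D([0,\infty),\mathbb R)$ to the CSBPI($\psi,\varphi$) started at $x$.*

**Proof.** For $\varphi_p$ the equivalence is the continuity theorem. Let $S_p$ be the first sum in (2).

If $\psi_p\to\psi$, then the variables $e^{-\lambda S_p}$ are bounded in $L^2$ for each $\lambda>0$. So every vague limit of the laws of $S_p$ has Laplace transform $e^\psi$ on $(0,\infty)$. It is thus the law of $X_1$.

Conversely, suppose that $S_p\to X_1$ in law. The partial sums then converge as processes [18]. Given $\lambda>0$, choose $m$ such that, for large $p$, the rescaled walk goes below $-1$ in its first $\lceil p\gamma_p/m\rceil$ steps with probability at most $e^{-4\lambda}$. Its jumps are at least $-1$. By the strong Markov property, it goes below $-2j$ in these steps with probability at most $e^{-4\lambda j}$. Cutting the walk into $m$ independent pieces shows that $\mathbf Ee^{-\lambda S_p}$ is bounded. As $\lambda$ is arbitrary, uniform integrability gives $\psi_p\to\psi$.

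Pointwise convergence of convex or concave functions on $(0,\infty)$ is locally uniform, so (7) holds. Since $u_t(\lambda)>0$, the transition operators at time $t$, applied to $y\mapsto e^{-\lambda y}$, converge uniformly in the starting point. These functions span a dense subspace of $C_0([0,\infty))$. Such convergence to a Feller semigroup, together with convergence of the initial laws, implies convergence in the Skorokhod space [9, Theorem 4.2.12]. ∎

## 3 Marginals that determine a CSBPI

### 3.1 Uniqueness for dependent sets.

Let $(\psi,\varphi)$ be conservative, and put $F=x\psi-\varphi$ and $e_t(\lambda)=x\lambda-d_t(\lambda)$. By (1),
$$e_t(\lambda)=\int_0^tF(u_r(\lambda))\,dr,\qquad e_{t+s}=e_s+e_t\circ u_s. \tag{8}$$
Both $F$ and $e_t$ are convex, are analytic on $(0,\infty)$, and vanish at $0$. Suppose that $F\not\equiv0$. Then $F$ is strictly monotone on a right neighbourhood of each point of $[0,\infty)$. Since $u_t(0+)=0$, it follows from (8) that $e_t\neq e_s$ whenever $t\ne s$. In particular $e_t\not\equiv0$ for $t>0$.

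**Proposition 3.1.** *Let $T$ be dependent, and let $(\psi,\varphi)$ and $(\tilde\psi,\tilde\varphi)$ be conservative, with $x\psi\ne\varphi$. If $d_t=\tilde d_t$ for all $t\in T$, then $(\psi,\varphi)=(\tilde\psi,\tilde\varphi)$.*

**Proof.** Take $n\ge1$ and $t_0,\dots,t_n\in T$ whose sum lies in $T$. For $1\le j\le n$, put $s_j=t_0+\dots+t_{j-1}$ and $A_j=e_{t_j}=\tilde e_{t_j}$. Let $L=s_n$. Expanding $e_{t_0+\dots+t_n}$ by (8), for both pairs, gives
$$\sum_{j=1}^nA_j\circ u_{s_j}=\sum_{j=1}^nA_j\circ\tilde u_{s_j}. \tag{9}$$
Note that $\tilde F\not\equiv0$, because $A_1\not\equiv0$.

If $\psi\not\equiv0$, let $q=\sup\{\lambda\geq 0:\psi(\lambda)\le0\}\in[0,\infty]$. Then $\psi<0$ on $(0,q)$ and $\psi>0$ on $(q,\infty)$. For every $\lambda>0$, $u_t(\lambda)$ tends monotonically to $q$ as $t\to\infty$. Define $\tilde q$ likewise.

**Claim 1.** *Either $\psi\equiv\tilde\psi\equiv0$, or neither vanishes identically and $q=\tilde q$.*

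**Proof of Claim 1.** By (8), the $A_j$ are strictly monotone on some interval $(0,\varepsilon)$, all in the same direction. For small $\lambda$, all the points $u_{s_j}(\lambda)$ and $\tilde u_{s_j}(\lambda)$ lie in this interval. By (9), the differences $u_{s_j}(\lambda)-\tilde u_{s_j}(\lambda)$ cannot all have the same strict sign. Since $u_s(\lambda)-\lambda$ has the sign of $-\psi(\lambda)$, the functions $\psi$ and $\tilde\psi$ have the same sign ($+$, $0$ or $-$) near $0$.

By symmetry, it remains to exclude $0<q<\tilde q$. In that case $u_{s_j}(q)=q$, while $\tilde u_{s_j}(q)\in(q,\tilde q)$.

If $\tilde q=\infty$, then $\tilde F$ is strictly decreasing, and so are the $A_j$. Hence (9) fails at $\lambda=q$.

If $\tilde q<\infty$, then $A_j(q)=t_jF(q)$ and $A_j(\tilde q)=t_j\tilde F(\tilde q)$. Suppose that $F(q)\ge\tilde F(\tilde q)$. Each $A_j$ is convex and is not constant on any interval, so $A_j<A_j(q)$ on $(q,\tilde q)$. Again (9) fails at $q$. If $F(q)<\tilde F(\tilde q)$, it fails at $\tilde q$ for the same reason. ∎

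If $\psi\equiv\tilde\psi\equiv0$, then $t_0F=e_{t_0}=t_0\tilde F$ and we are done. Assume from now on the other alternative.

If $q<\infty$, let $J=(q,q+\varepsilon)$ be an interval on which $F$ is strictly monotone. If $q=\infty$, let $J=(0,\infty)$, on which $F$ is strictly decreasing. Both flows map $J$ into itself. By (8), the $A_j$ are strictly monotone on $J$, all in the same direction.

Fix $\lambda\in J$ and write $\ell_t=u_t(\lambda)$. The two orbits of $\lambda$ run through the same interval. So there is a smooth increasing bijection $\theta$ of $[0,\infty)$ such that
$$\ell_t=\tilde u_{\theta(t)}(\lambda),\qquad\theta'(t)=\psi(\ell_t)/\tilde\psi(\ell_t).$$
Put $w(t)=\theta(t)-t$ and $a_j(r)=A_j(\tilde u_r(\lambda))$. Evaluated at $\ell_t$, equation (9) reads
$$\sum_{j=1}^n\big[a_j(\theta(t+s_j))-a_j(\theta(t)+s_j)\big]=0.$$
The $a_j$ are strictly monotone in a common direction, and the two arguments of $a_j$ differ by $w(t+s_j)-w(t)$. We obtain the maximum principle
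$$\min_jw(t+s_j)\le w(t)\le\max_jw(t+s_j),\qquad t\ge0. \tag{10}$$

**Claim 2.** *$w'(t)\to0$ as $t\to\infty$.*

**Proof of Claim 2.** Let $z=1/\theta'-1$. By (10), $w$ is not strictly monotone on any interval $[t,t+L]$, so $z$ has a zero in each such interval. Differentiating $\tilde\psi(\ell_t)/\psi(\ell_t)$ gives
$$z'(t)=\psi'(\ell_t)z(t)+\psi'(\ell_t)-\tilde\psi'(\ell_t). \tag{11}$$
The derivatives $\psi'(\ell_t)$ and $\tilde\psi'(\ell_t)$ have finite limits as $t\to\infty$. This is clear if $0<q<\infty$. If $q=0$, the functions $\psi'$ and $\tilde\psi'$ are non-negative and non-decreasing. If $q=\infty$, they are non-positive and non-decreasing.

If the two limits differed, $z'$ would have one fixed strict sign at all large zeros of $z$. This is impossible, because $z$ has arbitrarily large zeros. Hence $\psi'(\ell_t)-\tilde\psi'(\ell_t)\to0$. Integrating (11) from a zero in $[t,t+L]$, we get for some constant $C$
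$$|z(t)|\le Le^{CL}\sup_{r\ge t}|\psi'(\ell_r)-\tilde\psi'(\ell_r)|\longrightarrow0 .\qquad∎$$

Let $0\le t\le N$. Apply (10) repeatedly, starting from $t$, until $[N,N+L]$ is reached. This shows that $w(t)$ lies between the minimum and the maximum of $w$ on $[N,N+L]$. The same is true of $w(0)=0$. Thus $|w(t)|\le L\sup_{[N,N+L]}|w'|$, and Claim 2 gives $w\equiv0$. So $\psi=\tilde\psi$ on an interval, and then everywhere by analyticity.

Finally let $\Delta=F-\tilde F$. We have $\int_0^{t_0}\Delta(u_r(\lambda))dr=0$ for all $\lambda$. Replacing $\lambda$ by $u_t(\lambda)$ and differentiating in $t$ gives $\Delta\circ u_{t_0}=\Delta$. For small $\lambda$, the forward iterates of $u_{t_0}$ tend to $0$ if $q=0$, and the backward iterates tend to $0$ if $q>0$. Since $\Delta(0+)=0$, the function $\Delta$ vanishes near $0$, hence everywhere. Therefore $\varphi=\tilde\varphi$. ∎

### 3.2 Non-uniqueness for non-integer ratios.

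**Proposition 3.2.** *Let $0<s<t$, where $t/s$ is not an integer. There are two conservative pairs $(\psi_1,\varphi_1)$ and $(\psi_2,\varphi_2)$, with $\psi_1\ne\psi_2$, whose CSBPIs started at $0$ have the same law at time $s$ and the same law at time $t$. Moreover each $\varphi_i$ is bounded and non-zero, $\psi_i'(0+)>0$, and each $\psi_i(\lambda)$ is of order $\lambda^{1+a}$ at infinity for some $a\in(0,1/2]$.*

**Proof.** *Step 1: a complex root.* Put $b=(\log2)/(t-s)$ and $c=(1-e^{-bt})/(1-e^{-bs})$. Then
$$c-1>e^{-bt},\qquad c-1+e^{-bt}=ce^{-bs}.$$
For $\operatorname{Re}z\ge b$, the number $(c-1+e^{-zt})/c$ therefore lies in a fixed compact subset of the open right half-plane, and its modulus is at most $e^{-bs}$. So the continuous map
$$z\mapsto\frac1s\Big(2\pi i-\operatorname{Log}\frac{c-1+e^{-zt}}c\Big)$$
sends $\{\operatorname{Re}z\ge b\}$ into a bounded part of itself. By Brouwer's theorem it has a fixed point $z$, which satisfies $1-e^{-zt}=c(1-e^{-zs})$.

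Suppose that $\operatorname{Re}z=b$. Then $|c-1+e^{-zt}|=c-1+|e^{-zt}|$, so $e^{-zt}>0$. The logarithm is then real, and $\operatorname{Im}z=2\pi/s$. Together with $e^{-zt}>0$, this makes $t/s$ an integer, a contradiction. Hence $\sigma=z/b$ satisfies $\operatorname{Re}\sigma>1$, and
$$k:=\frac{1-e^{-b\sigma s}}{1-e^{-bs}}=\frac{1-e^{-b\sigma t}}{1-e^{-bt}}\ne0 .$$

*Step 2: the two pairs.* Let $\varepsilon>0$ be small. On $\Omega=\{y:|y|<1,\ \operatorname{Re}y>0\}$, define
$$G(y)=y+\varepsilon(y^\sigma+y^{\bar\sigma}),\qquad P(y)=y+\varepsilon(ky^\sigma+\bar ky^{\bar\sigma}),\qquad Q(y)=\frac{P(y)}{yP'(y)}.$$
These functions are real on $(0,1)$. By Step 1,
$$G(y)-G(e^{-br}y)=(1-e^{-br})P(y),\qquad r\in\{s,t\}. \tag{12}$$
On $\Omega$ both $|y^{\sigma-1}|$ and $|y^{\bar\sigma-1}|$ are at most $C|y|^{\operatorname{Re}\sigma-1}$. So, for small $\varepsilon$,
$$|P'-1|+|(yG')'-1|+|Q-1|+|yQ'|\le C\varepsilon|y|^{\operatorname{Re}\sigma-1}\quad\text{on }\Omega. \tag{13}$$

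Let $a=\frac12\min(1,\operatorname{Re}\sigma-1)$. On the sector $S=\{\omega\neq0:|\arg\omega|<a\pi\}$, set
$$y(\omega)=\Big(\frac{\omega}{1+\omega}\Big)^{1/(2a)}.$$
This function maps $S$ into $\Omega$ and preserves the sign of the imaginary part. Put $h(\lambda)=y(\lambda^a)$, and define
$$\psi_1=\frac{bh}{h'}=2b\lambda(1+\lambda^a),\qquad \varphi_1=bh\,G'(h),$$
$$\psi_2=\frac{bP(h)}{(P\circ h)'}=\psi_1\,Q(h),\qquad \varphi_2=bP(h).$$
The flow of $\psi_1$ multiplies $h$ by $e^{-br}$ in time $r$. The flow of $\psi_2$ does the same to $P(h)$. With $x=0$, the right-hand side of (1) at time $r$ therefore equals
$$G(h)-G(e^{-br}h)\qquad\text{and}\qquad(1-e^{-br})P(h)$$
for the first and the second pair respectively. By (12), these agree for $r=s$ and for $r=t$. Since $P$ is not linear, $Q\not\equiv1$, so $\psi_1\ne\psi_2$.

*Step 3: these functions are mechanisms.* We use two facts.

First, let $f$ be holomorphic on a convex domain that is symmetric about the real axis. If $f$ is real on that axis and $\operatorname{Re}f'>0$, then $f$ preserves the sign of the imaginary part. This follows by integrating $f'$ along vertical segments.

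Second, suppose that a non-negative function on $(0,\infty)$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$, and that the extension preserves the sign of the imaginary part. Then it is a complete Bernstein function [17, Theorem 6.2]. That is, it has the form
$$\alpha+\beta\lambda+\int_{(0,\infty)}\frac{\lambda}{\lambda+r}\,m(dr),\qquad\alpha,\beta\ge0,\quad m\geq0 .$$

By (13), the first fact applies to $yG'(y)$ and to $P(y)$ on $\Omega$. Both are positive on $(0,1)$ and vanish at $0+$. So $\varphi_1$ and $\varphi_2$ are bounded, non-zero immigration mechanisms.

Next, $\psi_2(\lambda)=2b\lambda f(\lambda^a)$ with $f(\omega)=(1+\omega)Q(y(\omega))$. We compute
$$f'(\omega)=Q(y)+\frac{yQ'(y)}{2a\omega}.$$
The choice of $a$ gives $|y|^{\operatorname{Re}\sigma-1}\le|\omega/(1+\omega)|\le\min(1,|\omega|)$. By (13), $|f'-1|\le C'\varepsilon$ on $S$. For small $\varepsilon$, the two facts show that $\psi_2(\lambda)/\lambda$ is a complete Bernstein function. Since
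$$\Big(\frac{\lambda^2}{\lambda+r}\Big)''=\frac{2r^2}{(\lambda+r)^3},$$
the function $\psi_2''$ is completely monotone. The function $\psi_1$ is plainly a branching mechanism. The remaining assertions, including conservativity, follow from $\psi_1/2\le\psi_2\le2\psi_1$. ∎

## 4 Limit theorems

### 4.1 Proof of Theorem 1.1.

We start with a compactness statement, in which the ratio of the two times plays no role.

**Proposition 4.1.** *Let $0<s<t$. Suppose that the rescaled marginals at times $s$ and $t$ converge to probability measures $m_s\ne\delta_0$ and $m_t\ne m_s$ on $[0,\infty)$. Then every subsequence has a further subsequence along which $\psi_p\to\psi$ and $\varphi_p\to\varphi$, for some conservative pair $(\psi,\varphi)$ with $x\psi\ne\varphi$.*

**Proof.** Put $k=[\gamma_ps]$ and $l=[\gamma_pt]-k$. Let $D_s$ and $D_t$ be the Laplace exponents of $m_s$ and $m_t$. Then $d^p_k\to D_s$ and $d^p_{k+l}\to D_t$. Both limits vanish at $0+$, and $D_s>0$ on $(0,\infty)$.

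**Claim 1.** *For every $\eta>0$ there is $\lambda\in(0,\eta)$ such that $u^p_l(\lambda)<\eta$ for all large $p$.*

Choose $\lambda<\eta$ with $D_t(\lambda)<D_s(\eta)$. By (5), $d^p_k(u^p_l(\lambda))\le d^p_{k+l}(\lambda)$. The right-hand side is eventually smaller than $d^p_k(\eta)$, which proves the claim.

**Claim 2.** *For every $\lambda>0$, $\liminf_pu^p_k(\lambda)>0$.*

Suppose not. By concavity, there is a subsequence along which $\eta_p:=u^p_k(\lambda)\to0$ for every $\lambda>0$. By (4) and (5),
$$d^p_{k+l}(\lambda)-d^p_k(\lambda)=x_pu^p_l(\eta_p)+b^p_l(\eta_p)-x_p\eta_p .$$
The first term on the right tends to $0$ by Claim 1. The second is at most $d^p_{k+l}(\eta_p)$, which tends to $0$ because $D_t(0+)=0$. Hence $D_t=D_s$, a contradiction.

**Claim 3.** *The $\psi_p$ are uniformly bounded on some interval $[0,c]$ for large $p$.*

Let $\delta=\frac12\min(s,t-s)$ and $K=\min(k,l)$, so that $K\ge\delta\gamma_p$ for large $p$. Given $\eta>0$, take $\lambda$ as in Claim 1. Orbits are monotone, so by Claims 1 and 2 there is $c(\eta)>0$ such that, for large $p$,
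$$c(\eta)\le u^p_j(\lambda)\le\eta,\qquad 0\le j\le K. \tag{14}$$
Monotonicity also gives
$$\frac1{\gamma_p}\sum_{j<K}|\psi_p(u^p_j(\lambda))|=|u^p_K(\lambda)-\lambda|\le\eta .$$
So $|\psi_p|\le\eta/\delta$ at some point of $[c(\eta),\eta]$.

Apply this first with $\eta=1$, and then with $\eta=c/2$, where $c=c(1)$. We find points $\ell_p\in[c,1]$ and $\ell'_p\in[c(c/2),c/2]$ at which $|\psi_p|\le1/\delta$. By convexity and $\psi_p(0)=0$, we have $\psi_p\le1/\delta$ on $[0,\ell_p]$.

For any $y\in[0,\ell_p]$, the point $\ell_p'$ is a convex combination of $y$ and one of the points $0,\ell_p$. The weight of $y$ is bounded below independently of $y$ and $p$. This gives a uniform lower bound on $\psi_p(y)$ and proves the claim.

By (4) and (14), $\delta\varphi_p(c)\le d^p_k(1)$ for large $p$, so $\varphi_p(c)$ is bounded. Lemma 2.1 provides a subsequence with limits $\psi$ and $\varphi$. By (7), $D_s$ and $D_t$ are given by (1). In particular $s\varphi(0+)\le D_s(0+)=0$.

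By (14), $u_\delta(0+)=0$. If $\psi$ were negative near $0$ with $\int_{0+}d\lambda/|\psi|<\infty$, the flow would leave $0$ in finite time, and we would have $u_\delta(0+)>0$. If $\psi$ is non-negative near $0$, then $\psi\le C\lambda$ there, and the integral diverges. So the integral diverges in all cases, which also forces $\psi(0+)=0$. Thus $(\psi,\varphi)$ is conservative. Finally, $D_s\ne D_t$ and (8) give $x\psi\ne\varphi$. ∎

**Proof of (i) ⇒ (ii).** Apply Proposition 4.1 to two times of $T$ whose limit laws differ. By (7), each subsequential limit $(\psi,\varphi)$ has the marginal $m_t$ at every $t\in T$. By Proposition 3.1, there is only one such limit. Hence $\psi_p\to\psi$ and $\varphi_p\to\varphi$, and Lemma 2.2 gives (2).

**Proof of (ii) ⇒ (iii).** This is Lemma 2.2.

**Proof of (iii) ⇒ (i).** A Feller process has no fixed discontinuity, so all the marginals converge. They are pairwise distinct, by the observation following (8). Since $x>0$ or $\varphi\not\equiv0$, formula (1) shows that none of those at positive times is $\delta_0$. The last assertion of the theorem follows from Proposition 3.1. ∎

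### 4.2 Proof of Theorem 1.2.

Take the two pairs of Proposition 3.2. Let $i=1$ for odd $p$ and $i=2$ for even $p$. With $\gamma_p=p$, define $\mu_p$ and $\nu_p$ by the generating functions
$$z+p^{-2}\psi_i(p(1-z))\qquad\text{and}\qquad1-p^{-1}\varphi_i(p(1-z)).$$
Both take the value $1$ at $z=1$. Their Taylor coefficients are non-negative as soon as $\psi_i'(p)\le p$ and $\varphi_i(p)\le p$, and this holds for large $p$. The mean of $\mu_p$ is $1-\psi_i'(0+)/p<1$.

A first-order expansion shows that $(\psi_p,\varphi_p)\to(\psi_i,\varphi_i)$ along the indices of the corresponding parity. By Lemma 2.2 and Proposition 3.2, the marginals at $s$ and at $t$ converge along the whole sequence. The two limits are distinct and differ from $\delta_0$, as in the proof of (iii) ⇒ (i). So (i) holds.

Since $\psi_p$ does not converge, (ii) fails by Lemma 2.2. Then (iii) fails too, by Theorem 1.1 applied with the set $\{1,2\}$. ∎

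### 4.3 Proof of Theorem 1.3.

Put
$$\Phi_p(\lambda,\lambda')=-\gamma_p\log\sum_{i,j}\rho_p(i,j)e^{-(\lambda i+\lambda'j)/p}.$$
This function is concave and non-decreasing in each variable, and $\Phi_p(\lambda,\lambda)=\varphi_p(\lambda)$. Hence, if $\varphi_p$ is bounded at one positive point, the sequence $(\Phi_p)$ is relatively compact for locally uniform convergence on $(0,\infty)^2$. By Lemma 2.2 and the continuity theorem, (a) is equivalent to
$$\psi_p\to\psi,\qquad \Phi_p\to\Phi\ \text{ on }(0,\infty)^2,\qquad\text{and (3).}$$

**Proof of (a) ⇔ (c).** The Laplace exponent of $p^{-1}(\overleftarrow Z^p_k,\overrightarrow Z^p_k)$ is
$$\frac1{\gamma_p}\sum_{j<k}\Phi_p(u^p_j(\lambda),u^p_j(\lambda')).$$
So (a) implies the convergence of the marginals in (c).

Conversely, suppose that these marginals converge. Theorem 1.1 and Proposition 3.1, applied to $\overleftarrow Z^p+\overrightarrow Z^p$, give $\psi_p\to\psi$ and $\varphi_p\to\varphi$. Let $\tilde\Phi$ be a limit point of $\Phi_p$, and let $\Delta=\Phi-\tilde\Phi$. For $t\in T$,
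$$\int_0^t\Delta(u_r(\lambda),u_r(\lambda'))dr=0 .$$
Differentiating along the flow gives $\Delta(u_t(\lambda),u_t(\lambda'))=\Delta(\lambda,\lambda')$. Now $u_{nt}(\lambda)\to0$ as $n\to\infty$, and $|\Delta(\lambda,\lambda')|\le\varphi(\lambda\vee\lambda')$. Hence $\Delta=0$, and $\Phi_p\to\Phi$.

It remains to compare the two extinction conditions, given that $\psi_p\to\psi$. We have $v_p(\delta)=u^p_{[\gamma_p\delta]}(\infty)$, so $\liminf v_p(\delta)\ge v(\delta)$ by (7). For $0<r<\delta$,
$$v_p(\delta)=u^p_{[\gamma_p\delta]-[\gamma_pr]}(v_p(r)).$$
Under (3), this gives $\limsup v_p(\delta)\le v(\delta-r)$ for every such $r$, so $v_p(\delta)\to v(\delta)$.

Conversely, if $v_p(r)\to\infty$ along a subsequence, then $\liminf v_p(\delta)\ge v(\delta-r)>v(\delta)$ along it. So convergence at one $\delta$ bounds $v_p(r)$ for all $r<\delta$. By monotonicity, it bounds $v_p(r)$ for all $r>0$. ∎

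**Proof of (b) ⇒ (a).** We realise the left bushes, in their order of visit, as an i.i.d. sequence of GW($\mu_p$)-trees. Let $N$ be the number of vertices of such a tree, and let $N_k$ be the number of its vertices in generations smaller than $k$. Then $\mathbf EN_k\le k$.

**Claim 1.** *Condition (3) holds.*

Let $n=[\gamma_p\delta]$. A bush reaches its generation $n$ with probability $\pi_p=1-e^{-v_p(\delta)/p}$. Before it hits height $n$, the left contour visits at most $n$ spine edges. Its other edges lead to vertices of generations smaller than $n$, in the bushes up to the first one that reaches generation $n$.

By Wald's identity, this hitting time has mean at most $n+2n/\pi_p$. After rescaling, the mean is at most $\delta/(2p)+\delta/(p\pi_p)$. If $p\pi_p\to\infty$ along a subsequence, the rescaled contour would reach height $\delta/2$ in a time tending to $0$ in probability. This contradicts (b). So $p\pi_p$ is bounded, and hence so is $v_p(\delta)$.

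Now set
$$f^p_k(\lambda)=-p\log\mathbf Ee^{-\lambda N_k/(p\gamma_p)},\qquad w_p(\lambda)=-p\log\mathbf Ee^{-\lambda N/(p\gamma_p)},\qquad w_p=w_p(1).$$
The branching property gives
$$f^p_0=0,\qquad f^p_{k+1}=f^p_k+\frac{\lambda-\psi_p(f^p_k)}{\gamma_p},\qquad f^p_k\uparrow w_p(\lambda),\qquad\psi_p(w_p(\lambda))=\lambda. \tag{15}$$
Here $\psi_p\ge0$, by Jensen's inequality. The sequence $w_p$ is bounded, by Claim 1 and the inequality
$$1-e^{-w_p/p}\le\mathbf P(N\ne N_{\gamma_p})+\frac{\mathbf EN_{\gamma_p}}{p\gamma_p}\le\frac{v_p(1)+1}p .$$

**Claim 2.** *For large $p$ and all $\varepsilon\in(0,1)$, $w_p(\varepsilon^2/4)\le\varepsilon w_p$.*

We have $G_p(0)=0$ and $G_p'(0+)\ge0$. By Taylor's formula and (6),
$$G_p(\varepsilon w_p)=\varepsilon w_pG_p'(0+)+\varepsilon^2\int_0^{w_p}(w_p-y)G_p''(\varepsilon y)\,dy\ge\varepsilon^2e^{-w_p/p}G_p(w_p).$$
Since $G_p(w_p)\ge\psi_p(w_p)=1$, the right-hand side is at least $\varepsilon^2/2$ for large $p$. Thus $\psi_p(\varepsilon w_p)\ge\varepsilon^2/4$, and the claim follows from (15).

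Assertion (b) only controls bounded time intervals. The next claim excludes late returns of the contour to low heights. Let $p\gamma_p\sigma_p(t)$ be the total size of the left bushes rooted at heights at most $[\gamma_pt]$.

**Claim 3.** *For each $t$, the sequence $\sigma_p(t)$ is tight. The same holds on the right.*

Let $p\gamma_p\Sigma_p(j)$ be the total size of the first $\lceil jp/w_p\rceil$ bushes. By Claim 2, for large $p$,
$$\mathbf Ee^{-\Sigma_p(j)}\le e^{-j},\qquad\mathbf Ee^{-\varepsilon^2\Sigma_p(j)/4}\ge e^{-(j+1)\varepsilon}.$$
So $\Sigma_p(j)$ is tight for each $j$, and $\mathbf P(\Sigma_p(j)\le S)\le e^{S-j}$.

Suppose that the claim fails. Then $\mathbf P(\sigma_p(t)>S_p)\ge2\eta$ along a subsequence, for some $\eta>0$ and $S_p\to\infty$. Given $S$, choose $j$ and $S'$ such that $\mathbf P(S\le\Sigma_p(j)\le S')\ge1-\eta$ for large $p$.

With probability at least $\eta$, we then have both $\Sigma_p(j)\in[S,S']$ and $\Sigma_p(j)<\sigma_p(t)$. On this event, the last of these bushes is rooted at height at most $[\gamma_pt]$. The rescaled contour finishes exploring it at a time in $[S,S'+1]$ and at a height at most $t$. By (b),
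$$\mathbf P\Big(\min_{[S,S'+1]}\overleftarrow H\le t\Big)\ge\eta .$$
As $S$ is arbitrary, this contradicts $\overleftarrow H_s\to\infty$. The claim is proved.

We now pass to occupation times. The rescaled left contour spends the time
$$\frac1{p\gamma_p}\sum_{k\le[\gamma_pt]}\overleftarrow Z^p_k+\frac{[\gamma_pt]}{2p\gamma_p}$$
at heights at most $[\gamma_pt]/\gamma_p$. For large $p$, it stays above $t$ after time $\sigma_p(t+1)+1$. The occupation measures of $\overleftarrow H$ and $\overrightarrow H$ have no atoms [5, Proposition 1.1]. So (b) and Claim 3 imply that the left and right occupation times converge jointly in law to
$$\overleftarrow M_t=\int_0^\infty\mathbf 1_{\{\overleftarrow H_s\le t\}}ds,\qquad\overrightarrow M_t=\int_0^\infty\mathbf 1_{\{\overrightarrow H_s\le t\}}ds .$$

To compute the law of this pair, let $f_t(\lambda)$ solve $\partial_tf=\lambda-\psi(f)$ with $f_0=0$. We recall two facts from [6, Chapter 1]. The excursions of $H$ away from $0$, indexed by $-I$, form a Poisson point process, and the zero set of $H$ is Lebesgue-null. By the Ray–Knight theorem, the time spent in $[0,t]$ by the excursions with index at most $1$ is distributed as the integral over $[0,t]$ of a CSBP($\psi$) started at $1$. That integral has Laplace exponent $f_t(\lambda)$; see [16].

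Hence, given $(U,V)$, the Laplace exponent of $(\overleftarrow M_t,\overrightarrow M_t)$ is
$$\int_{[0,t]}f_{t-r}(\lambda)\,dU_r+\int_{[0,t]}f_{t-r}(\lambda')\,dV_r .$$
We integrate over $(U,V)$ and compare with the discrete Laplace exponents. For all $t,\lambda,\lambda'>0$, we obtain
$$\frac1{\gamma_p}\sum_{k=1}^{[\gamma_pt]}\Phi_p\big(f^p_k(\lambda),f^p_k(\lambda')\big)\longrightarrow\int_0^t\Phi\big(f_r(\lambda),f_r(\lambda')\big)dr. \tag{16}$$

**Claim 4.** *$\liminf_pw_p>0$.*

Take $\lambda=\lambda'=1$. By convexity, $\psi_p(y)\le y/w_p$ on $[0,w_p]$. Then (15) gives
$$0\le w_p-f^p_k(1)\le w_pe^{-k/(\gamma_pw_p)} .$$
Suppose that $w_p\to0$ along a subsequence. Then $f^p_{[\gamma_pr]}(1)/w_p\to1$ for every $r>0$. By concavity of $\varphi_p$, the left-hand side of (16) equals $(t+o(1))\varphi_p(w_p)$. So the right-hand side is linear in $t$. This is false, because $r\mapsto\varphi(f_r(1))$ is strictly increasing.

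By Claim 4, there is $c>0$ such that $0\le\psi_p\le1$ on $[0,c]$ for large $p$. By Lemma 2.1, every subsequence has a further one along which $\psi_p$ converges to a branching mechanism $\tilde\psi\ge0$. This convergence is uniform on compact subsets of $[0,\infty)$, and $\tilde\psi$ is Lipschitz on them. By (15), $f^p_{[\gamma_pr]}(\lambda)\to\tilde f_r(\lambda)$, where $\tilde f$ is defined from $\tilde\psi$ as $f$ is from $\psi$.

Since $\tilde f_r(1)>0$ for $r>0$, (16) shows that $\varphi_p$ is bounded at some positive point. We may therefore assume that $\Phi_p\to\tilde\Phi$ as well. Passing to the limit in (16) and differentiating in $t$, we get
$$\tilde\Phi\big(\tilde f_t(\lambda),\tilde f_t(\lambda')\big)=\Phi\big(f_t(\lambda),f_t(\lambda')\big),\qquad t,\lambda,\lambda'>0. \tag{17}$$

We have $\lambda-t\psi(\lambda)\le f_t(\lambda/t)\le\lambda$, and similarly for $\tilde f$. Replace $(\lambda,\lambda')$ by $(\lambda/t,\lambda'/t)$ in (17) and let $t\to0$. This gives $\tilde\Phi=\Phi$.

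As $\varphi$ is strictly increasing, (17) with $\lambda=\lambda'$ then gives $\tilde f=f$. So $\tilde\psi=\psi$ on an interval, and then everywhere. Hence $\psi_p\to\psi$ and $\Phi_p\to\Phi$ along the whole sequence. Together with Claim 1, this is (a). ∎
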